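\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\TL}{\mathrm{TL}}
\DeclareMathOperator{\Hom}{Hom}
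\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\Sym}{Sym}

\title{Abelian envelopes for all categories of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in characteristic $0$ the interpolation category of every category of partitions has a monoidal abelian envelope, for any set of colours and any value of the parameter. We characterise those envelopes that have the quotient property, and we obtain pivotal categories whose abelian envelopes do not have it.
\end{abstract}

\maketitle

\section{Introduction}

Set partitions can be drawn as string diagrams. Stacking these diagrams defines Deligne's category $\cS_t$, which interpolates the representation categories of the symmetric groups \cite{Del07}. If only the diagrams from a \emph{category of partitions} $Q$ in the sense of Banica--Speicher \cite{BaSp} are allowed, one obtains a subcategory $\cC_t(Q)$ that plays the same role for a family of easy quantum groups \cite{FMaa}. There are uncountably many such $Q$, and further ones arise when the legs of the diagrams are coloured \cite{TW}. For special values of $t$, the category $\cC_t(Q)$ is not abelian, and one asks whether it has an abelian envelope, that is, a universal embedding into a tensor category.

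So far this question has been answered one family at a time. Envelopes exist for $\cS_t$ \cite{CO}, for the oriented and unoriented Brauer categories \cite{EHS,Cou}, and for Temperley--Lieb categories \cite{BEO,CEOP}. Flake, Laugwitz and Posur \cite[Theorem~7.1]{FLP} give a criterion for subcategories of $\cS_t$ that rests on a representability hypothesis, and they verify it for the hyperoctahedral and the modified symmetric groups. Their method has since been applied to wreath products \cite{FHH}. The most general result known to us is due to Flake and Mader \cite{FMad} and covers all group-theoretical $Q$.

\medskip

We show that in characteristic $0$ no hypothesis on $Q$ or $t$ is needed.

\begin{introtheorem}[Theorem~\ref{thm:main}]\label{thm:A}
Let $Q$ be a category of partitions with an arbitrary set of colours, let $\kk$ be a field and let $t\in\kk$. If $\kk$ has characteristic $0$, or if $Q$ is non-crossing, then $\cC_t(Q)$ has an abelian envelope.
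\end{introtheorem}

This includes the interpolation categories of all orthogonal and all unitary easy quantum groups. The proof uses no classification of categories of partitions.

The envelopes in \cite{FLP,FMad} have the \emph{quotient property}: each of their objects is a quotient of an object of the original category. In Theorem~\ref{thm:quotient} we show that the envelope in Theorem~\ref{thm:A} has this property if and only if non-zero morphisms to $\one$ can be moved past arbitrary objects, in a precise sense. For one colour, the criterion can be evaluated on the list of Raum and Weber \cite{RW}. Let $Q^\#$ be generated by two singletons, let $Q_k$ be generated by the partition with block pattern
\[
a_1\cdots a_k\,a_k\cdots a_1\;a_1\cdots a_k\,a_k\cdots a_1 ,
\]
and let $Q_\infty=\bigcup_k Q_k$. The category $Q_1$ belongs to the free hyperoctahedral quantum groups.

\begin{introtheorem}[Theorem~\ref{thm:list}]\label{thm:B}
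Let $Q$ have one colour, let $\kk=\mathbb C$ and let $t\neq0$. The abelian envelope of $\cC_t(Q)$ fails to have the quotient property exactly in the following cases, where $0<j<l$ are integers:
\begin{enumerate}
\item[(a)] $Q=Q_1$ and $t=4\cos^2(j\pi/l)$;
\item[(b)] $Q=Q_k$ with $2\le k\le\infty$, and $t$ is a positive integer;
\item[(c)] $Q=Q^\#$ and $t=1+2\cos(j\pi/l)$.
\end{enumerate}
\end{introtheorem}

In particular, Theorem~\ref{thm:A} cannot be proved by finding splitting objects, since that method yields the quotient property. The first abelian envelope without the quotient property was found by Flake, Gruber and Heidersdorf, who ask whether there are symmetric, braided or pivotal examples \cite[Question~1.1(a)]{FGH}. Theorem~\ref{thm:B} answers the pivotal case. Finally, for one colour, the assumption in Theorem~\ref{thm:A} is sharp.

\begin{introtheorem}[Theorem~\ref{thm:charp}]\label{thm:C}
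Let $Q$ have one colour, let $\kk$ be algebraic over $\mathbb F_p$ and let $t\in\kk$. Then $\cC_t(Q)$ has an abelian envelope if and only if $Q$ is non-crossing.
\end{introtheorem}

Our candidate for the envelope is the heart of a $t$-structure on a homotopy category. This is the monoidal Ringel duality of Flake and Gruber \cite{FG}, which builds on \cite{BrSt,SS}. As in \cite{FGH}, the universal property follows once certain standard complexes are known to stay exact under every faithful functor to a tensor category. Proving this exactness is the main work. In Section~\ref{sec:shapes}, we show that strands which interact can always be gathered into disjoint intervals. On each interval, $Q$ then looks like a Temperley--Lieb category or a Brauer category, possibly with singletons, or like $\cS_t$. These cases are treated in Section~\ref{sec:flat}.

As usual, categories of partitions are closed under reflection, and we use this throughout. The criterion of \cite{FLP} is stated without that condition, and we make no claim about subcategories of $\cS_t$ that violate it.

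\section{Background}

Throughout, $\kk$ is a field and $t\in\kk$.

\subsection{Tensor categories and abelian envelopes}\label{bg:tensor}
Our terminology is that of \cite{CEOP}. A \emph{pseudo-tensor category} is an essentially small, $\kk$-linear, additive, idempotent complete, rigid monoidal category with $\End(\one)=\kk$. A \emph{tensor category} is an abelian one. An \emph{abelian envelope} of $\cC$ is a fully faithful linear monoidal functor to a tensor category $\cR$ such that, for every tensor category $\cT$, restriction is an equivalence from exact linear monoidal functors $\cR\to\cT$ to faithful linear monoidal functors $\cC\to\cT$.

We use the following facts from \cite[Sections~1 and~2.4]{CEOP}. In a tensor category, $\one$ is simple and tensoring with a non-zero object is exact and faithful. Exact monoidal functors between tensor categories are faithful. For each morphism $f\colon X\to Y$ in a tensor category, there are a non-zero $e\colon E\to\one$ and a morphism $g\colon E\ot Y\to X$ with
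\begin{equation}\label{eq:regular}
f g\,(E\ot f)=e\ot f .
\end{equation}

\subsection{Categories of coloured partitions}\label{bg:partitions}
Fix a set of \emph{colours} with an involution $v\mapsto\bar v$. For words $w,w'$ in the colours, a \emph{partition} $r\colon w\to w'$ is a set partition of the letters of $w$ (the upper \emph{legs}) and of $w'$ (the lower legs) into \emph{blocks}. We write $r\ot r'$ for juxtaposition and $r^\dagger\colon w'\to w$ for the reflection that exchanges the two rows. Stacking $r$ on top of $r'$ and discarding the $\ell(r',r)$ components that meet neither outer row gives a partition $r'\cdot r$.

A \emph{category of partitions} is a set $Q$ of partitions that is closed under these three operations and contains the pairs $v\to v$ and $\emptyset\to v\bar v$ for all $v$. We call $\emptyset\to v\bar v$ a \emph{cup} and its reflection a \emph{cap}. Such a set $Q$ is also closed under \emph{rotation}, which moves an outermost leg to the other row and applies the involution to its colour. The pseudo-tensor category $\cC=\cC_t(Q)$ is the additive and idempotent completion of the category whose objects are words, whose hom-spaces have the partitions in $Q$ as bases, and whose composition is $r'r=t^{\ell(r',r)}\,r'\cdot r$, with $0^0=1$. Rotation makes it pivotal.

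Taking one colour and all partitions gives $\cS_t$. In characteristic $0$, it has an abelian envelope with enough projectives; these coincide with the injectives and lie in $\cS_t$. See \cite{CO} or \cite[Theorem~6.1, Corollary~7.2]{FLP}.

\section{Shapes}\label{sec:shapes}

We fix a category of partitions $Q$. The results of this section are combinatorial and hold over any field.

\subsection{Shapes as objects}
The following are the projective partitions of Freslon and Weber \cite{FW}.

\begin{definition}
A \emph{shape} on a word $w$ is a partition $x\colon w\to w$ in $Q$ with $x=x^\dagger=x\cdot x$.
\end{definition}

A shape is determined by a set partition of the legs of $w$ in which each block is either \emph{open}, that is, joined to its mirror image, or \emph{closed}. We call the open blocks the \emph{points} of $x$, and write $c(x)$ for the number of closed blocks. We identify a word with its identity partition. For each $r\in Q$, the partition $r^\dagger\cdot r$ is a shape; it records the upper row of $r$.

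For shapes on the same word, we write $y\le x$ if $y\cdot x=y$. This says that the closed blocks of $x$ are closed blocks of $y$, and that all other blocks of $y$ are unions of points of $x$.

\begin{lemma}\label{lem:meet}
Two shapes $y,y'$ on $w$ have a common lower bound if and only if each closed block of either one is a closed block, or a union of points, of the other. In this case $y\cdot y'=y'\cdot y$ is their greatest lower bound.
\end{lemma}

\begin{proof}
The condition is necessary by the description of $\le$. If it holds, then stacking in either order gives the shape whose set partition is the join of those of $y$ and $y'$, and whose closed blocks are those of $y$ together with those of $y'$.
\end{proof}

We let $\cD$ be the additive and idempotent completion of the following category. Its objects are the shapes. The space $\Hom(x,y)$ has as a basis the $r\in Q$ with $y\cdot r\cdot x=r$, and the composite of $r\colon x\to y$ and $r'\colon y\to z$ is
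\[
t^{\ell(r',r)-c(y)}\,r'\cdot r .
\]
In other words, we ignore the closed blocks of the objects, view $r$ as a partition of the points of $x$ and $y$, and compose as in $\cS_t$. The category $\cD$ is a pivotal pseudo-tensor category, in which the dual of $x$ is the rotated shape $\bar x$. It contains $\cC$ as a full subcategory. We call $r\colon x\to y$ a \emph{bijection} if it matches the points of $x$ with those of $y$. It is then invertible, with inverse $r^\dagger$.

For $y\le x$, the partition $y$ defines morphisms
\[
\pi\colon x\to y,\qquad \iota\colon y\to x,\qquad\text{with }\pi\iota=t^{c(y)-c(x)}\id_y .
\]
Hence $\cC\simeq\cD$ if $t\neq0$. Precomposition with $\pi$ identifies the basis of $\Hom(y,z)$ with the set of basis elements $r$ of $\Hom(x,z)$ that satisfy $r^\dagger\cdot r\le y$.

\subsection{Moves}
Let $I$ be an interval in the cyclic order of the legs of $r\in Q$, and let $r_I$ be the rotation of $r$ with upper row $I$. The \emph{restriction} $r|_I$ is the shape $r_I^\dagger\cdot r_I$. Its blocks are the non-empty intersections of $I$ with blocks of $r$. Such a block is closed exactly if the corresponding block of $r$ is contained in $I$.

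We call a colour $v$, or a leg of that colour, \emph{thick} if $Q$ contains the one-block partition $f_v\colon v\to v\bar vv$, and \emph{thin} otherwise. By rotation, $v$ and $\bar v$ are of the same kind.

\begin{lemma}\label{lem:thick}
If a block of some $r\in Q$ has at least three legs, or has a thick leg, then all its legs are thick.
\end{lemma}

\begin{proof}
Let $i,j,k$ be legs of the block, with $i$ of colour $v$, and let $I$ be the interval from $i$ to $j$ that avoids $k$. In $r|_I$, the legs $i$ and $j$ lie in one open block, and $i$ is cyclically adjacent to its mirror image. Restricting to these two adjacent legs gives a rotation of $f_v$. The second case reduces to the first by applying some $f_v$ at the thick leg.
\end{proof}

So a point of a shape is either \emph{thick}, with only thick legs, or \emph{thin}, consisting of a single thin leg.

\begin{definition}
A \emph{move} of a shape $x$ is a shape $s<x$ (in particular $s\in Q$) that arises from $x$ in one of three ways: by \emph{merging} two points into one, by \emph{deleting} a point, which means closing it, or by \emph{capping} two thin points, which means uniting them and closing the union.
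\end{definition}

\begin{lemma}\label{lem:moves}
If $y<x$, then $y\le s$ for some move $s$ of $x$.
\end{lemma}

\begin{proof}
Let $I$ be a minimal interval of $w$ with $y|_I\neq x|_I$.

Suppose two legs $i<j$ of $I$ lie in one block of $y$ but in different blocks of $x$. By minimality, $I=[i,j]$ and there is no other such pair. So $\{i,j\}$ is a block of $y|_I$, and the two restrictions agree on all other legs. If $\{i,j\}$ is open in $y|_I$, or if it is thin, put $s'=y|_I$. If it is closed and thick, with $i$ of colour $v$, put
\[
s'=(f_v^\dagger\ot\id)\cdot(\id_{v\bar v}\ot y|_I)\cdot(f_v\ot\id),
\]
which is $y|_I$ with the block $\{i,j\}$ made open.

If there is no such pair, then some point of $x$ is contained in $I$ and closed in $y$. By minimality it contains both ends of $I$, so it is unique. Put $s'=y|_I$.

In all cases $y$ is a lower bound of $x$ and $\id\ot s'\ot\id$. By Lemma~\ref{lem:meet}, the product of these two shapes is the required move.
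\end{proof}

\subsection{A normal form}
We call a point of $x$ \emph{active} if it is thin or can be deleted by a move. Two active points are \emph{linked} if some move involves both, and a \emph{cluster} is a connected component of the resulting graph on the active points. The points of a cluster are all thin or all thick. Conjugation with a bijection carries moves to moves, hence clusters to clusters.

For thick $v$, let $A_v$ be the shape on $v\bar v$ that has a single block, which is open. An \emph{alternating word} is a word $v\bar vv\bar v\cdots$.

\begin{proposition}\label{prop:normal}
Every shape admits a bijection to a shape $x$ whose word contains pairwise disjoint intervals $I_Z$, one for each cluster $Z$, with the following properties.
\begin{enumerate}
\item[(a)] If $Z$ is thin, then $x|_{I_Z}$ is an alternating word, and the points of $Z$ are among its legs.
\item[(b)] If $Z$ is thick, then $x|_{I_Z}$ is a tensor power of some $A_v$, and the points of $Z$ are among its factors. Every point that can be merged with a point of $Z$ meets $I_Z$.
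\item[(c)] No $I_Z$ contains the last leg of a closed block of $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each step below stacks $x$ on top of a partition in $Q$. The result is a bijection from $x$ to a new shape, which we again call $x$.

\emph{Step 1.} Let $a$ be a thick active point and $s$ its deletion. Let $J$ be the interval from the first to the last leg of $a$, and let $v$ be the colour of the first leg. Apply $f_v$ at this leg, and then apply $s|_J$ to the copy of $J$ that follows the two new legs $v\bar v$. Now $a$ consists of these two adjacent legs, and its old legs form a closed block. We do this for all thick active points.

\emph{Step 2.} Let $Z$ be a thin cluster, and start with $I_Z$ consisting of its leftmost point. As long as $Z\not\subset I_Z$, there is a move $s$ capping some $a\in Z$ inside $I_Z$ with some $b\in Z$ to the right of $I_Z$. Let $J=[a,b]$ and let $v$ be the colour of $a$. Insert a cup $\bar vv$ directly after $a$, and apply $s|_J$ to the interval from the new leg $v$ to $b$. The point $b$ now sits at the new leg $\bar v$, while the new leg $v$ forms a closed pair with the old leg of $b$. We add the two new legs to $I_Z$.

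\emph{Step 3.} Let $Z$ be a thick cluster, and start with $I_Z$ consisting of one of its points, with legs $v\bar v$. Suppose a move $s$ merges some $a\in Z$ inside $I_Z$ with a point $b$ that does not meet $I_Z$. Let $J$ be a minimal interval containing $a$ and a leg of $b$. Insert a cup $v\bar v$ next to $a$, on the side facing that leg, and apply $s|_J$ to the interval from the new pair to that leg. The effect is that the new pair is added to the point $b$. We add it to $I_Z$. If $b\in Z$, we also remove the two old legs of $b$ with a cap. We repeat this until no such $b$ is left.

In Steps 2 and 3, legs are inserted only next to legs of the interval under construction, so the other intervals stay intact. The only legs of closed blocks inside the intervals come from Step~2, and they are first legs of pairs. This gives (a)--(c).
\end{proof}

\section{A construction of the candidate envelope}\label{sec:candidate}

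From here to the end of Section~\ref{sec:envelope}, we assume that $\kk$ has characteristic $0$ or that $Q$ is non-crossing. The bijections $x\to x$ form a finite group, which is trivial in the non-crossing case. So its group algebra is semisimple in both cases. We put $\cK=K^b(\cD)$.

Let $\Sigma$ be a finite ordered family of shapes $\le x$. Call $S\subset\Sigma$ \emph{bounded} if it has a lower bound, and in that case let $x_S$ be its greatest lower bound, with $x_\emptyset=x$. In analogy with the Taylor resolution of a monomial ideal, we define a complex $K(x,\Sigma)$ by
\[
K(x,\Sigma)^i=\bigoplus_{S\text{ bounded},\ |S|=i}x_S ,
\]
with the alternating sum of the maps $\pi\colon x_S\to x_{S\cup\{s\}}$ as differential. A tensor product of two such complexes is again one. The \emph{standard} and \emph{costandard} complexes are
\[
\Delta_x=K(x,\{y:y<x\}),\qquad \nabla_x=\Delta_x^\dagger .
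\]
The dual of $\Delta_x$ is isomorphic to $\nabla_{\bar x}$.

\begin{lemma}\label{lem:taylor}
Let $J$ be the set of shapes that are $\le s$ for some $s\in\Sigma$, and let $z$ be a shape.
\begin{enumerate}
\item[(a)] The space $\Hom_\cK(K(x,\Sigma),z[i])$ vanishes for $i\neq0$. For $i=0$, it is the quotient of $\Hom(x,z)$ by the span of the $r$ with $r^\dagger\cdot r\in J$.
\item[(b)] Up to isomorphism in $\cK$, the complex $K(x,\Sigma)$ depends only on $J$. It is an iterated extension of the $\Delta_y$ with $y\le x$ and $y\notin J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $\Hom(K(x,\Sigma),z)$ has a basis of pairs $(r,S)$, where $r\colon x\to z$ is a partition and $S$ is any subset of $\Sigma_r=\{s\in\Sigma:r^\dagger\cdot r\le s\}$. For fixed $r$, these span the augmented chain complex of the simplex on $\Sigma_r$. This proves (a).

So $\Hom(K(x,\Sigma),-)$ is a projective resolution of a functor $H_J$ on $\cD$ that depends only on $J$. If $y\le x$ is minimal outside $J$, then the kernel of $H_J\to H_{J\cup\{y\}}$ is the functor resolved by $\Hom(\Delta_y,-)$. Now (b) follows by descending induction on $J$.
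\end{proof}

The next statement is a form of monoidal Ringel duality \cite{FG}. We prove it directly.

\begin{proposition}\label{prop:heart}
Let $\cK^{\le0}$ be generated under extensions and summands by the $\Delta_x[i]$ with $i\ge0$, and $\cK^{\ge0}$ by the $\nabla_x[i]$ with $i\le0$. This is a $t$-structure on $\cK$. Its heart $\cR$ is a tensor category that contains $\cD$ as a full monoidal subcategory. Each shape $x$ on $w$ is the image in $\cR$ of the morphism $x\colon w\to w$ of $\cC$.
\end{proposition}

\begin{proof}
Since $\cD$ is hom-finite and idempotent complete, so is $\cK$. Let $\cK_n$ be the thick subcategory generated by the shapes with at most $n$ points, and let $x,y$ have exactly $n$ points.

By Lemma~\ref{lem:taylor}(a), $\Hom_\cK(\Delta_x,z)$ has as a basis the partitions that join distinct points of $x$ to disjoint non-empty sets of points of $z$. Hence $\Delta_x$ is left orthogonal to $\cK_{n-1}$. The cone of $\Delta_y\to y$ lies in $\cK_{n-1}$. So $\Hom_\cK(\Delta_x,\Delta_y[i])$ vanishes for $i\neq0$, and for $i=0$ it has the bijections $x\to y$ as a basis. The reflected statements hold for the $\nabla_x$.

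Thus the inclusion $\cK_{n-1}\subset\cK_n$ has both adjoints, its two orthogonals are generated by these $\Delta_x$ and $\nabla_x$, and the quotient is the bounded derived category of a semisimple category. Gluing $t$-structures \cite[Th\'eor\`eme~1.4.10]{BBD} by induction on $n$ gives the asserted $t$-structure.

By Lemma~\ref{lem:taylor}(b), both $x=K(x,\emptyset)$ and $\Delta_x\ot\Delta_y$ lie in $\cK^{\le0}$, for all shapes $x,y$. So $\cK^{\le0}$ contains $\cD$ and is closed under tensor products. By reflection, the same holds for $\cK^{\ge0}$. Duality exchanges the two subcategories. Hence $\cR$ is a rigid monoidal subcategory of $\cK$ containing $\cD$.

Finally, the complex $K(w,\{x\})=[w\xrightarrow{\pi}x]$ lies in $\cK^{\le0}$, so $\pi$ is an epimorphism in $\cR$. By reflection, $\iota$ is a monomorphism, and $\iota\pi$ is the morphism $x\colon w\to w$.
\end{proof}

\section{Flat complexes}\label{sec:flat}

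We now prove that the standard complexes are universally exact. We work with module categories, since these will also control the quotient property.

\subsection{Faithful modules}

\begin{definition}
A \emph{faithful module} is a $\kk$-linear abelian category $\cM$ with a linear right action of $\cD$ such that $M\ot f\neq0$ for all non-zero objects $M\in\cM$ and all non-zero morphisms $f$ in $\cD$. A complex $K\in\cK$ is \emph{flat} for $\cM$ if $H^i(M\ot K)=0$ for all $M\in\cM$ and $i\neq0$.
\end{definition}

\begin{theorem}\label{thm:flat}
Every standard complex $\Delta_x$ is flat for every faithful module.
\end{theorem}

For the proof, we fix a faithful module $\cM$. By rigidity, the objects of $\cD$ act by exact functors. If $u\colon U\to\one$ is non-zero, then $M\ot u$ is an epimorphism, because its cokernel $M'$ satisfies $M'\ot u=0$. Dually, non-zero morphisms $\one\to U$ act by monomorphisms.

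\begin{lemma}\label{lem:flat}
Flat complexes are closed under summands, extensions and tensor products. Moreover, let $\delta\colon\one\to U$ be a non-zero morphism in $\cD$. Then $K$ is flat if the chain map $K\ot\delta$ factors through a flat complex, or if it is homotopic to a map that vanishes in all non-zero degrees.
\end{lemma}

\begin{proof}
If $K$ is flat, then $M\ot K\ot K'$ is quasi-isomorphic to $H^0(M\ot K)\ot K'$. This gives closure under tensor products, and the other two closure properties are clear. In the last statement, either assumption gives $H^i(M\ot K)\ot\delta=0$ for $i\neq0$.
\end{proof}

\subsection{Local complexes}
A \emph{local complex} of colour $v$ is a complex $K(c,\Sigma)$ of one of the following two kinds.
\begin{itemize}
\item The colour $v$ is thin, $c$ is an alternating word in $v$ and $\bar v$, and $\Sigma$ consists of all moves of $c$ that involve only legs from a given subset.
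\item The colour $v$ is thick, $c=A_v^{\ot m}$, and $\Sigma$ is any set of moves of $c$.
\end{itemize}
By Lemma~\ref{lem:meet}, a set of moves is bounded exactly if no point closed by one of them is involved in another.

We call $v$ \emph{planar} if, in all such shapes $c$, only neighbouring points can be capped or merged. If $Q$ is non-crossing, all colours are planar. We call $v$ \emph{deletable} if the word $v$ admits a deletion. Equivalently, $Q$ contains the \emph{double singleton} $\emptyset\to v\bar v$, or its rotation $\emptyset\to\bar vv$.

For thick $v$, all one-block partitions of alternating words of even length lie in $Q$. So $A_v$ is a special Frobenius algebra in $\cD$, and $Q$ contains all non-crossing partitions between the points of its tensor powers.

\begin{lemma}\label{lem:nonplanar}
Assume that $v$ is not planar.
\begin{enumerate}
\item[(a)] If $v$ is thick, then $Q$ contains all partitions between the points of tensor powers of $A_v$.
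\item[(b)] Let $v$ be thin. Call it \emph{oriented} if only legs at odd distance in alternating words can be capped. Let $r$ be a partition with a single row, which is alternating and of even length, and with blocks of size at most two. Assume that $r$ has no singletons unless $v$ is deletable, and that its pairs join legs at odd distance if $v$ is oriented. Then $r\in Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Restrict a merge of two non-neighbouring factors to the interval they span, and contract the inner factors to a single one using the Frobenius structure. This gives the merge of the outer factors of $A_v^{\ot3}$. Inserting a unit at the top right and a counit at the bottom left gives the crossing of $A_v\ot A_v$. Together with the non-crossing partitions, it generates all partitions.

(b) Take a move capping two legs at distance $d\ge2$, with $d$ even if $v$ is not oriented, and restrict it to the interval they span. Removing two adjacent inner legs with a cup and a cap lowers $d$ by $2$. So we may assume that $d=3$ in the oriented case and $d=2$ otherwise. Compose with the move capping the last two legs, and join the last upper leg to the last lower leg. The result is the transposition of the two ends of an alternating word of length $d$. A rotation gives the same transposition on the other alternating word of that length.

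Hence $Q$ contains all permutations of the legs of an alternating word, or all parity-preserving ones in the oriented case. The partition $r$ is obtained by such a permutation from a tensor product of cups and double singletons.
\end{proof}

\subsection{Planar colours}
Let $\cM_0,\cM_1$ be $\kk$-linear abelian categories with a pair of faithful biadjoint linear functors between them. We write both functors on the right and denote both by $X$. The units and counits are \emph{cups} and \emph{caps}, and we assume that both circles act by scalars. Let $E_n$ be the complex of functors that has one term $X^{n-2|S|}$ in degree $|S|$ for each set $S$ of disjoint pairs of neighbours in $\{1,\dots,n\}$, with the alternating sum of caps as differential.

These are the continuants of Coulembier and Etingof. The following lemma is a version of \cite[Theorem~4.2.3]{CE} for module categories.

\begin{lemma}\label{lem:continuant}
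Assume that $Mf\neq0$ for each non-zero $M\in\cM_0$ and each non-zero linear combination $f$ of Temperley--Lieb diagrams $X^{2j}\to X^{2j}$. Then $ME_n$ has cohomology only in degree $0$, for all $n$ and all $M$ in $\cM_0$ or $\cM_1$.
\end{lemma}

\begin{proof}
Put $D_n=H^0(ME_n)\subset MX^n$ and $D_{-1}=0$. The last cap induces a map $\gamma_n\colon D_{n-1}X\to D_{n-2}$ with kernel $D_n$. Its mate under adjunction is the inclusion $D_{n-1}\subset D_{n-2}X$. Since $E_n$ is the shifted cone of $E_{n-1}X\to E_{n-2}$, it suffices to show that all $\gamma_n$ are epimorphisms. Let $n\ge2$, assume this for smaller indices, and let $\phi_0\colon D_{n-2}\to Y$ be the cokernel of $\gamma_n$.

For an object $N$, let $T_j(N)$ be the quotient of $NX^j$ by the images of the $j-1$ cups, and let $p\colon T_j(N)X\to T_{j+1}(N)$ be the projection. For $j\le n-1$, we construct epimorphisms $\phi_j\colon D_{n-2-j}\to T_j(Y)$ such that
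\begin{equation}\label{eq:phi}
\phi_{j+1}\,\gamma_{n-1-j}=p\circ(\phi_jX)\qquad(0\le j\le n-2).
\end{equation}
As $\gamma_{n-1-j}$ is an epimorphism, $\phi_{j+1}$ exists once the right-hand side vanishes on $D_{n-1-j}$. For $j=0$, this is the mate of $\phi_0\gamma_n=0$. For $j>0$, the mate of the preceding equation \eqref{eq:phi} shows that $\phi_jX$ maps $D_{n-1-j}$ into the image of the last cup, which $p$ annihilates.

Since $D_{-1}=0$, we obtain $T_j(Y)=0$ for all $j\ge n-1$. The exact sequences
\[
T_{j-1}(Y)\to T_j(YX)\to T_{j+1}(Y)\to0
\]
give $T_j(YX)=0$ for $j\ge n$. Let $N$ be whichever of $Y$ and $YX$ lies in $\cM_0$.

There is a non-zero combination $f$ of diagrams $X^{2n}\to X^{2n}$ that annihilates all cups. Indeed, this is a linear system whose coefficients are polynomials in the two circle values. For generic values it is solved by the Jones--Wenzl projector, so it has a non-zero solution for all values. Now $Nf$ factors through $T_{2n}(N)=0$. Hence $N=0$, and so $Y=0$.
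\end{proof}

\begin{proposition}\label{prop:planar}
Local complexes of a planar colour $v$ are flat.
\end{proposition}

\begin{proof}
We use freely that the conclusion of Lemma~\ref{lem:continuant} passes to composites and extensions of complexes of exact functors, as in Lemma~\ref{lem:flat}.

\emph{Thick $v$.} Let $\cM_0=\cM$, let $\cM_1$ be the category of right $A_v$-modules in $\cM$, and take the free and the forgetful functor. They are biadjoint because $A_v$ is Frobenius, and the circles have values $t$ and $1$. We have $MX^{2m}=M\ot A_v^{\ot m}$. Under this identification, Temperley--Lieb diagrams correspond bijectively to non-crossing partitions, so Lemma~\ref{lem:continuant} applies. The $2m-1$ caps are alternately the deletions and the merges of neighbours. Hence $K(c,\Sigma)$ acts as a composite of complexes $E_n$.

\emph{Thin $v$, not deletable.} Take $\cM_0=\cM_1=\cM$ with the functors $-\ot v$ and $-\ot\bar v$. Again $K(c,\Sigma)$ acts as a composite of complexes $E_n$.

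\emph{Thin $v$, deletable.} After splitting off tensor factors, we may assume that $\Sigma$ contains all moves of $c$. Let $g$ be the deletion of the word $v$. It has no points, so it is invertible in $\cD$. Hence $\pi\colon v\to g$ acts by epimorphisms and $\iota\colon g\to v$ acts by monomorphisms. We obtain exact endofunctors of $\cM$,
\[
V=\ker\pi,\qquad N=V\cap\operatorname{im}\iota,\qquad W=V/N ,
\]
and likewise for $\bar v$. If $t\neq0$, then $N=0$ and $W$ is given by a summand of $v$. If $t=0$, then $N\cong-\ot g$ and $W$ is given by the flat complex $g\to v\to g$ in degrees $-1,0,1$. In both cases, the objects of $\cK$ attached to $v$ and $\bar v$ are dual to each other on both sides. So the two functors $W$ are biadjoint, with scalar circles and with caps induced by those of $v$.

We check the hypothesis of Lemma~\ref{lem:continuant} for $W$, starting with either colour; it implies that both functors $W$ are faithful. By bending, we may assume that $f$ has no lower legs. Let $\tilde f$ be the same combination of partitions in $\cC$. Write $\epsilon$ for a reflected double singleton, and put
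\[
\theta=\id\ot\epsilon-\epsilon\ot\id\colon v\bar vv\to v .
\]
Then $\pi\theta=0$, so $M\ot\tilde f(\theta\ot\dots\ot\theta)$ factors through $Mf$. But $\tilde f(\theta\ot\dots\ot\theta)$ is non-zero, because the partitions whose pairs use only first legs of triples occur in it with the coefficients of $f$. Hence $Mf\neq0$ for $M\neq0$.

Now $M\ot K(c,\Sigma)$ has a subcomplex that is built like $ME_n$ from the functors $V$ and the caps. Filtering by the number of caps shows that its inclusion is a quasi-isomorphism. A cap vanishes on $NV$ and on $VN$. So the subcomplex is filtered by the number of factors $N$, and the graded pieces are sums of composites of functors $N$ and of complexes $E_j$ for $W$. These have cohomology only in degree $0$.
\end{proof}

\subsection{Non-planar colours}
In the thin case we adjoin generic vectors, an idea that goes back to Deligne \cite[Section~7]{Del90}.

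\begin{proposition}\label{prop:nonplanar}
Local complexes of a non-planar colour $v$ are flat.
\end{proposition}

\begin{proof}
Here $\kk$ has characteristic $0$. Let $K=K(c,\Sigma)$. By Lemma~\ref{lem:flat}, it suffices to find a non-zero $\delta\colon\one\to U$ and maps $h\colon K^i\to K^{i-1}\ot U$ such that
\begin{equation}\label{eq:homotopy}
(d\ot U)h+hd=K^i\ot\delta\qquad\text{for all }i>0 .
\end{equation}

\emph{Thick $v$.} By Lemma~\ref{lem:nonplanar}(a), $A_v$ generates a copy of $\cS_t$ in $\cD$, and $K$ is isomorphic to a complex in it. Lemma~\ref{lem:taylor}(a), applied to the injective objects, shows that $K$ is exact in positive degrees in the abelian envelope of $\cS_t$. If $P\neq0$ is projective, then $K\ot P$ is a bounded complex of projectives, so it has a contracting homotopy in positive degrees. This gives \eqref{eq:homotopy} with $\delta=\coev_P$.

\emph{Thin $v$.} Let $\cB$ be the Brauer category with parameter $t$, with singletons allowed if $v$ is deletable. It has one generator $V$. If $v$ is oriented, we take the oriented version instead, with dual generators $V_\pm$, and assign these to the legs of $c$ by parity. Forgetting closed blocks turns $K$ into a complex $K'$ in the symmetric category $\cB$. We first solve \eqref{eq:homotopy} for $K'$.

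Let $B=\bigoplus_jB_j$ be the symmetric algebra on a direct sum containing one copy of each generator for each $s\in\Sigma$. Free $B$-modules form a symmetric monoidal category with hom-spaces $\bigoplus_j\cB(Y,Y'\ot B_j)$. In it, the coevaluations give vectors $e_s\colon\one\to V$, or $e_s^\pm\colon\one\to V_\pm$. The ring $O=\End(\one)$ of this category has a basis of diagrams with unordered legs labelled by these vectors. It is therefore the polynomial ring in the values of the cap on pairs of the vectors and, in the deletable case, the values of the singleton on the vectors.

Extend scalars to the fraction field of $O$ and split idempotents. Gram--Schmidt orthogonalisation decomposes each generator as
\[
V=\bigoplus_{s\in\Sigma}\one_s\oplus V_* ,
\]
where $\one_s\cong\one$. Summands with different labels are orthogonal for the cap, and the cap is invertible on $\one_s\ot\one_s$. The singleton, if present, is invertible on each $\one_s$, since its values on the $e_s$ are independent variables.

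Accordingly, the terms of $K'$ split into summands indexed by pairs $(\lambda,S)$. Here $\lambda$ labels each leg of $c$ by an element of $\Sigma\cup\{*\}$, where a leg closed by a move $s\in S$ is given the label $s$. Thus $S$ is an arbitrary subset of
\[
\Sigma_\lambda=\{s\in\Sigma:\text{ all legs involved in $s$ have label $s$}\}.
\]
Give a leg weight $3$ if its label is its own deletion, weight $2$ if its label is a capping that involves it, and weight $0$ otherwise.

The component of $d$ that belongs to $s$ changes the labels of the legs of $s$ to $s$. If it is non-zero and changes $\lambda$, then it raises the total weight. For a deletion this is clear. For a capping, the two legs must have had a common label other than $s$, so their weights added up to at most $3$, and now they add up to $4$. Hence $K'$ is filtered by weight, and the graded pieces are sums of cubes on the sets $\Sigma_\lambda$ with invertible edges. Each cube is contractible or concentrated in degree $0$.

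So $K'$ is homotopy equivalent to an object in degree $0$, and $\id=dh+hd$ in positive degrees for some $h$. Clearing denominators and taking a homogeneous component gives \eqref{eq:homotopy} in $\cB$, with $U=B_j$ and $\delta\neq0$.

As $B_j$ is a summand of a sum of words, we may take $U$ to be a word. We may also assume that $U$ has even length and, in the oriented case, equally many letters of each sign. Without singletons this is forced by $\delta\neq0$, and otherwise we append singletons. After permuting $U$, we can view it as a word in $v,\bar v$ such that $cU$ is alternating. Now restore the closed blocks in the partitions that occur in $h$. By Lemma~\ref{lem:nonplanar}(b), the resulting partitions $c\to cU$ lie in $Q$, as do those occurring in $\delta$. Since composition in $\cD$ is computed on points, \eqref{eq:homotopy} holds in $\cD$.
\end{proof}

\subsection{From local to standard complexes}

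\begin{proof}[Proof of Theorem~\ref{thm:flat}]
We may assume that $x$ is as in Proposition~\ref{prop:normal}, on a word $w$. Let $\Sigma$ be the set of moves of $x$ that involve an active point. Cut $w$ into \emph{pieces}: the intervals $I_Z$, and the single legs outside them. For an interval $L$ that is a union of pieces, put
\[
K_L=K(x|_L,\Sigma_L),
\]
where $\Sigma_L$ consists of the restrictions to $L$ of the moves that involve an active point in $L$. By parts (a) and (b) of the proposition, these restrictions are moves of $x|_L$, and $K_{I_Z}$ is a local complex. (If $Z$ is thin, a move of $x|_{I_Z}$ involving only points of $Z$ extends to a move of $x$ by Lemma~\ref{lem:meet}.) So $K_I$ is flat for every piece $I$, by Propositions~\ref{prop:planar} and~\ref{prop:nonplanar}.

We show by induction that $K_L$ is flat for all initial intervals $L$. Let $I$ be the piece following $L$, and let $L'=L\cup I$. The shape $x|_{L'}$ arises from $x|_L\ot x|_I$ by uniting some points and possibly closing one block $\beta$. No active point of $x$ is affected by this. The moves in $\Sigma$ close only active points, and they do not involve $\beta$, which is a closed block of $x$. Hence the same subsets of moves are bounded for both shapes, and the maps $\pi$ and $\iota$ on the terms commute with the differentials, with no factor $t$ appearing. We obtain chain maps
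\[
K_{L'}\xrightarrow{\ \iota\ }K_L\ot K_I\xrightarrow{\ \pi\ }K_{L'} ,
\]
and the middle complex is flat.

If no block gets closed, then $\pi\iota=\id$ and $K_{L'}$ is flat. Otherwise $I$ contains the last leg of $\beta$, so it is a single leg $v$ by Proposition~\ref{prop:normal}(c). Let $U=\bar vv$, and let $G\colon v\to v\ot U$ be the tensor product of the cup $\emptyset\to v\bar v$ with $\id_v$. Then
\[
(\pi\ot U)(K_L\ot G)\,\iota=K_{L'}\ot\delta ,
\]
where $\delta\colon\one\to U$ is the double singleton if $\beta$ has one leg, and the cup otherwise. So $K_{L'}$ is flat by Lemma~\ref{lem:flat}.

Thus $K_w=K(x,\Sigma)$ is flat. Each remaining move $m$ of $x$ merges two points that are not active. As above, $m$ defines an idempotent chain endomorphism $e_m=\iota\pi$ of $K_w$, and these idempotents commute. Let $K''$ be the image of $\prod_m(1-e_m)$. By Lemmas~\ref{lem:taylor}(a) and~\ref{lem:moves}, $\Hom(K'',-)$ and $\Hom(\Delta_x,-)$ are projective resolutions of the same functor. So $\Delta_x\cong K''$ in $\cK$, and $\Delta_x$ is flat.
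\end{proof}

\section{Abelian envelopes from flat complexes}\label{sec:envelope}

\subsection{The universal property}
The passage from exactness of the (co)standard complexes to the universal property follows \cite{FGH}.

\begin{theorem}\label{thm:main}
Assume that $\kk$ has characteristic $0$ or that $Q$ is non-crossing. Then $\cC_t(Q)\subset\cR$ is an abelian envelope.
\end{theorem}

\begin{proof}
Let $F\colon\cC\to\cT$ be a faithful linear monoidal functor to a tensor category. It extends to such a functor on $\cD$. This is clear for $t\neq0$, and for $t=0$ it is Lemma~\ref{lem:extend}. Through $F$, the category $\cT$ is a faithful module. By Theorem~\ref{thm:flat}, $F(\Delta_x)$ has cohomology only in degree $0$. Applying this to the functor $F\circ\dagger\colon\cD\to\cT^{\mathrm{op}}$ gives the same for $F(\nabla_x)$.

So the induced functor $\cK\to D^b(\cT)$ is $t$-exact. Hence $H^0F\colon\cR\to\cT$ is an exact extension of $F$, and it is monoidal by the K\"unneth formula. This proves that restriction is essentially surjective.

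Now let $\Phi,\Phi'\colon\cR\to\cT$ be exact linear monoidal functors. Each shape is the image of a morphism of $\cC$. Each object of $\cR$ is a complex with terms in $\cD\subset\cR$, and the filtration by degree identifies it naturally with the zeroth cohomology of this complex, computed in $\cR$. Hence every natural transformation $\Phi|_\cC\to\Phi'|_\cC$ extends uniquely, first to $\cD$ and then to $\cR$. If it is monoidal, then so is the extension, because every object of $\cR$ is a subquotient of an object of $\cC$. So restriction is fully faithful.
\end{proof}

\subsection{The quotient property}
The condition in the next theorem is a form of the permutability studied in \cite[Section~3]{CEOP}.

\begin{theorem}\label{thm:quotient}
The abelian envelope in Theorem~\ref{thm:main} has the quotient property if and only if the following holds.
\begin{enumerate}
\item[(P)] For each shape $x$ and each non-zero $u\colon U\to\one$ in $\cD$, there are a non-zero $u'\colon U'\to\one$ and a morphism $\phi\colon U'\ot x\to x\ot U$ in $\cD$ with $(x\ot u)\phi=u'\ot x$.
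\end{enumerate}
\end{theorem}

\begin{proof}
Assume the quotient property. Pull back the epimorphism $x\ot u\ot\bar x$ along $\coev_x$, and write the pullback as a quotient of some $U'\in\cC$. This gives $u'$ and, by adjunction, $\phi$.

Conversely, assume (P). Let $\cN$ consist of the linear presheaves $N$ on $\cD$ such that each $n\in N(X)$ is annihilated by $X\ot u$ for some non-zero $u\colon U\to\one$. Tensor products of non-zero morphisms are non-zero, so $\cN$ is a Serre subcategory. By (P), it is stable under the right action $(N\ot Y)(X)=N(X\ot\bar Y)$. So $\cD$ acts on the quotient $\cM$ of the category of presheaves by $\cN$.

For $n\colon X\to N$ we have $n(X\ot u)=(N\ot u)(n\ot U)$. Thus $N\ot u$ is an epimorphism in $\cM$ for each non-zero $u$. Any non-zero morphism can be bent into such a $u$, so $\cM$ is a faithful module.

Apply Theorem~\ref{thm:flat} to the presheaf represented by $\one$. It shows that $\Hom_\cK(-,K[i])|_\cD$ lies in $\cN$ for $i>0$ if $K=\Delta_x$, and hence for all $K\in\cK^{\le0}$. In particular, the extension class of any epimorphism $E\to\one$ in $\cR$ is annihilated by a non-zero $u\colon U\to\one$ in $\cD$. This $u$ then lifts to $E$.

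So for a morphism $f\colon X\to Y$ in $\cD$, we can take $E\in\cD$ in \eqref{eq:regular}. The morphism $e\ot X-g(E\ot f)\colon E\ot X\to X$ then has image $\ker f$. Every object of $\cR$ is a quotient of such a kernel, and every object of $\cD$ is a quotient of an object of $\cC$.
\end{proof}

\section{Applications}

From now on there is one colour $v=\bar v$. By the classification in \cite{RW} (see the summary in \cite[Section~2.1]{FMaa}), $Q$ is of at least one of the following types.
\begin{enumerate}
\item[(i)] $Q$ contains the \emph{half-crossing}, the permutation $abc\mapsto cba$.
\item[(ii)] $Q$ is \emph{group-theoretical}, that is, it contains the partition $aab\mapsto baa$.
\item[(iii)] $Q$ consists of all non-crossing partitions with blocks of size $2$, of size at most $2$, or of any size, possibly subject to the total number of legs being even.
\item[(iv)] $Q=Q^\#$, or $Q=Q_k$ with $1\le k\le\infty$.
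\end{enumerate}
We write $A=A_v$ when $v$ is thick. The crossing of $A\ot A$ lies in $Q$ in type (ii). It also lies in $Q_k$ for $k\ge2$, being a rotation of the generator of $Q_2\subset Q_k$.

\subsection{Envelopes without the quotient property}
Let $\kk=\mathbb C$. The Temperley--Lieb category $\TL_d$ is braided. It is semisimple unless $d=2\cos(j\pi/l)$ with $0<j<l$, and $\cS_t$ is semisimple unless $t\in\mathbb Z_{\ge0}$. At the exceptional values, both categories have non-zero negligible morphisms \cite{GW,Del07}. For $t\neq0$, the category of all non-crossing partitions is equivalent to the even part of $\TL_{\sqrt t}$ \cite{FMaa}.

\begin{theorem}\label{thm:list}
For $t\neq0$, the abelian envelope of $\cC_t(Q)$ fails to have the quotient property exactly in the cases \textup{(a)--(c)} of Theorem~\ref{thm:B}.
\end{theorem}

\begin{proof}
We have $\cC\simeq\cD$, so it suffices to test (P) for $x=v$ and for words $U$. If $v$ is deletable, write $v=g\oplus W$, where $g$ is the deletion of $v$.

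In type (i), we may replace $u$ by $u\ot u$, so that $U$ has even length. Half-crossings then move $v$ across $U$ and exchange the legs of $U$ in pairs. This gives (P), with $u'$ obtained from $u$ by that exchange. In type (ii), the envelope has enough projectives by \cite{FMad}, so it has the quotient property \cite[Section~2.2]{CEOP}. In type (iii) without the parity condition, $\cC$ is $\TL_t$, or $\TL_{t-1}$ generated by $W$, or the even part of $\TL_{\sqrt t}$. The parity condition gives a full subcategory of the product of one of these with $\operatorname{Rep}(\mathbb Z/2)$. All these categories are braided, so (P) holds.

In type (iv), let $\cA\subset\cC$ be the full pseudo-tensor subcategory generated by $A$ if $Q=Q_k$, and by $W$ if $Q=Q^\#$. It is the even part of $\TL_{\sqrt t}$ for $Q_1$, it is $\cS_t$ for the other $Q_k$, and it is $\TL_{t-1}$ for $Q^\#$. So (a)--(c) are precisely the cases in which $\cA$ is not semisimple.

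Suppose that $\cA$ is semisimple. Up to tensor factors $v$, each local complex is homotopy equivalent to a complex in $\cA$; for $Q^\#$ this follows by cancelling the summands $g$. By Lemma~\ref{lem:taylor}(a), it is then equivalent to an object in degree $0$. As $t\neq0$, each step in the proof of Theorem~\ref{thm:flat} passes to a summand. So all $\Delta_x$ and $\nabla_x$ lie in $\cC$, and $\cR\simeq\cC$.

Suppose that $\cA$ is not semisimple. Bending a negligible morphism gives a non-zero $u\colon U\to\one$ with $u\rho=0$ for all $\rho\colon\one\to U$. For $Q_k$, we take $U=A^{\ot m}$ and $x=v$. For $Q^\#$, we take $U=v^{\ot m}$, with $u$ factoring through the projection to $W^{\ot m}$, and $x=v\ot g$. Assume that (P) holds. Then there are a word $U'$, a non-zero $u'$ and a morphism $\phi\colon U'\to x\ot U\ot\bar x$ with
\begin{equation}\label{eq:P}
(x\ot u\ot\bar x)\,\phi=\coev_x u' .
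\end{equation}
We claim that a partition $r$ in $\phi$ with a block joining the two rows contributes to no term of the form $\coev_x p$ on the left.

For $Q_k$, every partition in $Q$ comes from a closed walk on a tree: the legs, read cyclically, are the steps, and two legs share a block exactly if they use the same edge. Indeed, this holds for the generators. It is preserved by rotation, reflection and tensor products, and by capping two adjacent legs, which folds two adjacent edges onto each other. The lower row of $r$ is a walk $a\,b_1b_1\cdots b_mb_m\,a'$. If $a\neq a'$, the upper row has to use the edge $a$ to close the walk. If $a=a'$, it cannot reach any $b_i$ without using $a$. So the first lower leg is joined to the upper row, and it stays so after applying $u$.

For $Q^\#$, all partitions are non-crossing, all blocks have size at most $2$, and each pair encloses an even number of legs. If a leg of $U$ is a singleton of $r$, then $u$ annihilates $r$. Otherwise, the first lower leg cannot be paired with a leg of $U$, since the pair would enclose the leg of $g$ and an even number of further legs. It cannot be paired with the last lower leg either, as this pair would cross the block joining the rows. So it is a singleton or joined to the upper row, and it stays so after applying $u$. This proves the claim.

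Choose a partition $p$ that occurs in $u'$, and collect the terms of $\phi$ of the form $q\,p$ with $q\colon\one\to x\ot U\ot\bar x$. Here $q\in Q$, as one sees by composing with $p^\dagger$. By \eqref{eq:P} and the claim, we obtain a morphism $\rho'$ with $(x\ot u\ot\bar x)\rho'=\coev_x$. Closing up the strands of $x$ around the top of $\rho'$ gives $\rho\colon\one\to U$ with $u\rho=\dim x=t\neq0$. This contradicts the choice of $u$.
\end{proof}

\subsection{Positive characteristic}
For $\cS_t$, the obstruction below is Deligne's observation that ultraproducts detect a $p$-adic dimension; see \cite{EHO}.

\begin{theorem}\label{thm:charp}
Let $\kk$ be algebraic over $\mathbb F_p$. Then $\cC_t(Q)$ has an abelian envelope if and only if $Q$ is non-crossing.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{thm:main}. Assume that $Q$ contains a partition with a crossing and that an abelian envelope exists. By the classification, $Q$ contains the half-crossing or the crossing of $A\ot A$. Put $Y=v\ot v$ and $e=2$ in the first case, and $Y=A$ and $e=1$ in the second. Then $Q$ contains the permutations of the factors of $Y^{\ot n}$.

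Traces are additive on exact sequences \cite[Section~4.7]{EGNO}, so nilpotent endomorphisms in $\cC$ have trace $0$. Apply this to $1-\sigma$, where $\sigma$ is a $p$-cycle on the odd legs of $v^{\ot(2p-1)}$, or on the factors of $A^{\ot p}$. It follows that $t^p=t$.

Let $a\ge0$ be an integer that reduces to $t$. The usual action of partitions on tensor powers of a space of dimension $a+p^i$, for $i\to\infty$, defines a faithful monoidal functor $F_a$ from $\cC$ to a non-principal ultrapower of the category of finite-dimensional vector spaces. The latter is a tensor category over $\kk$ if $\kk$ is finite. In general, we take the direct limit of these ultrapowers over the finite subfields of $\kk$.

Let $\Lambda$ be the image, in the envelope, of $\sum_\sigma\operatorname{sgn}(\sigma)\sigma\in\End(Y^{\ot n})$. The pivotal structure of $\cC$ induces an isomorphism $\Lambda\to\Lambda^{**}$. Its trace is preserved by the exact extension of $F_a$, so it equals $\binom{a^e}{n}$ in $\kk$, by Lucas' theorem. For $n=(a+p)^e$, the functors $F_a$ and $F_{a+p}$ give the values $0$ and $1$, a contradiction.
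\end{proof}

\appendix

\section{Extending functors to shapes}

At $t=0$, a shape need not be a summand of a word. The following lemma deals with this.

\begin{lemma}\label{lem:extend}
Every faithful linear monoidal functor $F\colon\cC\to\cT$ to a tensor category extends to a faithful linear monoidal functor on $\cD$.
\end{lemma}

\begin{proof}
Let $y$ be a shape on $w$, with closed blocks $\beta_1,\dots,\beta_c$ ordered by their first legs. Write $w=w_jv_jw_j'$, where $v_j$ is the first leg of $\beta_j$. Let $u_j\colon v_j\bar v_j\to\one$ be the reflected double singleton if $\beta_j$ has one leg, and the cap otherwise. In either case $u_j\in Q$. Pulling back an epimorphism along a coevaluation gives an epimorphism $z_j\colon Z_j\to\one$ in $\cT$ and a morphism
\[
s_j\colon Z_j\ot F(w_j)\to F(w_jv_j\bar v_j)\qquad\text{with}\qquad F(w_j\ot u_j)\,s_j=z_j\ot\id .
\]
Let $\sigma_j\colon Z_j\ot F(w)\to F(w)$ be $s_j\ot\id$, followed by the cap that joins the new leg $\bar v_j$ to the old leg $v_j$. Let $\sigma\colon Z\ot F(w)\to F(w)$ be the composite of all $\sigma_j$, where $Z=Z_c\ot\dots\ot Z_1$, and put $z=z_c\ot\dots\ot z_1$. We claim that
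\begin{equation}\label{eq:sigma}
F(r')\,\sigma\,(Z\ot F(r))=z\ot t^{\ell(r',r)-c}F(r'\cdot r)
\end{equation}
for all $r,r'\in Q$ with $y\cdot r=r$ and $r'\cdot y=r'$.

To see this, bend the legs $w_c$ of $r$ and $r'$ aside. The part of the diagram to the right of $w_c$ meets none of the $s_j$, except through the two new legs of $s_c$. It is therefore the image under $F$ of a morphism in $\cC$. In it, the component $\beta_c$ has been cut open at its first leg. So this component contributes no factor $t$, and appears instead as a tensor factor $u_c$ on the two new legs. This factor cancels $s_c$ and leaves $z_c$. What remains is the same diagram with $\sigma_c$ and $\beta_c$ erased, and its part to the right of $w_{c-1}$ again comes from $\cC$. Repeating the argument for $\beta_{c-1},\dots,\beta_1$ proves \eqref{eq:sigma}.

Let $\hat F(y)$ be the image of $F(y)\colon F(w)\to F(w)$, with epimorphism $e_y$ and monomorphism $m_y$. Taking $r=y$ in \eqref{eq:sigma} shows that $F(r')$ factors through $e_y$. Taking $r'=y$ shows that $F(r)$ factors through $m_y$. So for each partition $r\colon x\to y$, there is a unique $\hat F(r)$ with $F(r)=m_y\hat F(r)e_x$.

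Taking $r=r'=y$ gives $e_y\sigma(Z\ot m_y)=z\ot\id$. Substituting this into \eqref{eq:sigma} yields
\[
\hat F(r')\hat F(r)=t^{\ell(r',r)-c(y)}\hat F(r'\cdot r).
\]
So $\hat F$ is a functor extending $F$. It is faithful because $F$ is, and it is monoidal because tensor products in $\cT$ commute with taking images.
\end{proof}

\end{document}
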